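\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand\Q{\mathbb Q}
\newcommand\R{\mathbb R}
\newcommand\N{\mathbb N}
\newcommand\F{\mathbb F}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\Ntrop}{\widehat{N}^{\mathrm{trop}}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\GL{\operatorname{GL}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem*{exa}{Example}
\newtheorem*{rmk}{Remark}

\begin{document}

\title{Block-G\"ottsche invariants from inclusion-exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

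\begin{abstract}
We give a short proof of the theorem of Filippini and Stoppa which expresses the Poincar\'e polynomials of moduli spaces for complete bipartite quivers through Block-G\"ottsche counts of rational tropical curves. Both sides are computed directly, and give the same alternating sum. The proof uses neither scattering diagrams nor Harder-Narasimhan filtrations, and the invariance of the tropical counts comes out as a consequence.
\end{abstract}

\maketitle

\section{Introduction}

The refined multiplicity of Block and G\"ottsche \cite{BG} turns a count of plane tropical curves into a Laurent polynomial. Filippini and Stoppa \cite{FS} used it to define a $q$-deformation $\widehat{N}[(\bP_1,\bP_2)]$ of the Gromov-Witten invariants of the tropical vertex \cite{GPS}, indexed by a pair of ordered partitions. When the sizes of the partitions are coprime, the work of Reineke and Weist \cite{RW} suggests a second deformation $\widehat{N}'[(\bP_1,\bP_2)]$, the symmetrized Poincar\'e polynomial of a quiver moduli space. The main theorem of \cite{FS} (Theorem 5.3 there) says that the two are equal. Our purpose is to give a simpler proof of this.

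The original argument passes to thin representations of an auxiliary quiver by the Manschot-Pioline-Sen formula \cite{MPS1, RSW}, encodes their Harder-Narasimhan filtrations in a scattering diagram, and finds the tropical curves by perturbing that diagram over a ring with nilpotents. The first step can be avoided. Cheung and Mandel \cite{CM} obtain a much more general result by combining Bridgeland's stability scattering diagram \cite{Bri} with the tropical description of scattering diagrams \cite{GPS, FS, Man}; see also \cite{LMY} and the flow tree formula of Arg\"uz and Bousseau \cite{AB}. This is the most direct route we know in the literature. It still requires the Harder-Narasimhan factorization in a Hall algebra, the integration map, the existence and uniqueness of consistent diagrams, and their expansion in trees.

Here we use none of these. After recalling the definitions in section \ref{background}, we show in section \ref{tropical} that the tropical count is an alternating sum over ordered partitions of the set of ends (Proposition \ref{key}). The idea is that the outgoing edges of all the curves lie on a single line. As a point moves along this line, the number of curves through it and the alternating sum both start at zero and have the same jumps. In section \ref{flags} we count stable representations by inclusion-exclusion over flags. In section \ref{main} (Theorem \ref{comparison}) we match the two sums by Euler's expansion of the $q$-exponential. The only result we quote is the standard fact \eqref{weil} that the Poincar\'e polynomial of the moduli space counts its points over finite fields. In particular we do not assume the invariance theorem of Itenberg and Mikhalkin \cite{IM}. The Appendix, which is not needed for the theorem, shows that Proposition \ref{key} also gives invariance in nonprimitive degrees and the refined tropical vertex formula of \cite{FS}.

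Several of the ideas are borrowed. Proposition \ref{reineke} is Reineke's formula (\cite{Rei} Theorem 5.1 and section 6). Our proof of it is an elementary form of Quillen's conical contraction \cite{Qui}; the contractibility of complexes of destabilizing subobjects is familiar from period domains \cite{DOR}. The summation in section \ref{main} is the one which underlies the Manschot-Pioline-Sen formula (\cite{MPS1} Appendix D, \cite{RSW} section 3). The line carrying the outgoing edges comes from the tropical Menelaus relation \cite{Mik, Blo}, and the jumps along it have the form of the primitive wall-crossing formula. The closest precedent for Proposition \ref{key} is the work of Alexandrov and Pioline \cite{AP}. They study the discontinuities of sums over attractor flow trees, and for acyclic quivers identify these sums with the Coulomb index, which is compared with Reineke's formula in \cite{MPS2}. Thus we do not claim the individual identities as new. Our contribution is the direct proof of Proposition \ref{key} and the resulting short path to the theorem.

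\section{Two $q$-deformations}\label{background}

Let $\Gamma^+ = \N^2\setminus\{0\}$ and $\bra (a,b),(a',b')\ket = ab'-a'b$. For $\alpha,\beta\in\Gamma^+$ the inequality $\bra\alpha,\beta\ket>0$ means that $\beta$ has greater slope than $\alpha$. We set $\kappa = q^{1/2}-q^{-1/2}$ and $[m]_q = (q^{m/2}-q^{-m/2})/\kappa$.

Fix $v_1,\ldots,v_n\in\Gamma^+$ and general lines $\dd_i\subset\R^2$ parallel to $v_i$. For $J\subset\{1,\ldots,n\}$ write $v_J=\sum_{j\in J}v_j$. A (rational tropical) \emph{curve with ends $I\subset\{1,\ldots,n\}$} is a trivalent tree mapped to $\R^2$, up to reparametrization, in the following way. Its unbounded edges are one incoming edge for each $i\in I$, mapped into $\dd_i$, and one outgoing edge. Orient the tree towards the outgoing edge, and say that an edge has \emph{type} $J$ if $J$ is the set of incoming edges which flow into it. An edge of type $J$ must map to a segment or ray in the direction $v_J$; this is the balancing condition. The \emph{Block-G\"ottsche multiplicity} $\mu_q$ of the curve is the product over its vertices of $[\,|\bra v_J,v_K\ket|\,]_q$, where $J,K$ are the types of the two edges entering the vertex. If $I=\{i\}$ the only curve is $\dd_i$, whose single edge is both incoming and outgoing, and $\mu_q=1$.

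We write $\Ntrop(v_1,\ldots,v_n)$ for the sum of $\mu_q$ over all curves with ends $\{1,\ldots,n\}$. We will see that this sum is finite and does not depend on the general lines. A \emph{weight vector} $\bw=(\bw_1,\bw_2)$ is a pair of nondecreasing sequences $\bw_i=(w_{ij})_j$ of positive integers, and $\Ntrop(\bw)$ is the count for the vectors $(w_{1j},0)$ and $(0,w_{2j})$.

Let $\bP_1,\bP_2$ be ordered partitions, of lengths $\ell_1,\ell_2$ and sizes $a,b$. Let $\#(\bP_i|\bw_i)$ be the number of ways to distribute the indices $j$ of $\bw_i$ among the parts of $\bP_i$ so that each part is the sum of the $w_{ij}$ it receives. Let $\Aut(\bw_i)$ be the group of permutations of the indices which preserve $\bw_i$.

\begin{defn}[\cite{FS} Definition 5.2]\label{refinedGW} The tropical $q$-deformation is
\begin{equation*}
\widehat{N}[(\bP_1,\bP_2)] = \sum_{\bw}\Ntrop(\bw)\prod_{i=1}^2\Bigg(\frac{\#(\bP_i|\bw_i)}{|\Aut(\bw_i)|}\prod_j\frac{(-1)^{w_{ij}-1}}{w_{ij}[w_{ij}]_q}\Bigg).
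\end{equation*}
\end{defn}

The complete bipartite quiver has $\ell_1$ sources, $\ell_2$ sinks, and one arrow from each source to each sink. For a dimension vector $e$ let $\bar e\in\N^2$ record the total dimensions at the sources and at the sinks. The parts of $\bP_1,\bP_2$ form a dimension vector $d=(d_i)$ with $\bar d=(a,b)$. Fix vector spaces $A$, graded by the sources, and $B$, graded by the sinks, with these dimensions. A representation is then a linear map $f\colon A\to B$, and a subrepresentation is a graded subspace $U=A'\oplus B'$ with $f(A')\subset B'$. We call $U$ \emph{destabilizing} if
\begin{equation*}
\delta(U) := b\dim A'-a\dim B'>0.
\end{equation*}
Suppose that $(a,b)$ is primitive. Then $\delta$ vanishes only on $0$ and $A\oplus B$, so $f$ is stable (in the sense used in \cite{FS}, see \cite{RSW} section 4) if and only if it has no destabilizing subrepresentation. The moduli space $\mathcal M$ of stable complex representations is smooth and projective, and is either empty or of dimension $D=1+ab-\sum_i d_i^2$ \cite{King}. Let $P(\mathcal M)(q)=\sum_j b_j(\mathcal M)q^{j/2}$.

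\begin{defn} For primitive $(a,b)$ the quiver $q$-deformation is
\begin{equation*}
\widehat{N}'[(\bP_1,\bP_2)]=q^{-D/2}P(\mathcal M)(q).
\end{equation*}
\end{defn}

\noindent By the Weil conjectures (see \cite{Rei} section 6), for a prime power $q$ one has
\begin{equation}\label{weil}
P(\mathcal M)(q) = (q-1)\,\frac{\#\{\text{stable } f\colon A\to B\text{ over }\F_q\}}{\prod_i\#\GL_{d_i}(\F_q)}.
\end{equation}

We will express both deformations through the following function. For a sequence of vectors $\gamma_r=(a_r,b_r)\in\Gamma^+$ with sum $\gamma=(a,b)$, put
\begin{equation}\label{W}
W(\gamma_1,\ldots,\gamma_s)=
\begin{cases}
(-1)^{s-1}q^{\sum_{r\leq r'}a_rb_{r'}-ab/2} & \text{if }\bra\gamma,\gamma_1+\cdots+\gamma_r\ket>0\text{ for }1\leq r<s,\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\section{Tropical curves}\label{tropical}

Choose $p_i\in\dd_i$. For nonempty $J$ consider the affine function $m_J(x)=\sum_{j\in J}\bra x-p_j,v_j\ket$. Its zero set is a line $\dd_J$ parallel to $v_J$, with $\dd_{\{i\}}=\dd_i$, and
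\begin{equation}\label{flow}
m_J(x+tv_I)=m_J(x)+t\bra v_I,v_J\ket.
\end{equation}
Since $m_{J\sqcup K}=m_J+m_K$, induction along the tree shows that \emph{an edge of type $J$ lies on $\dd_J$}.

Call $x\in\dd_I$ \emph{singular} if $m_J(x)=0$ for some $\emptyset\neq J\subsetneq I$, and \emph{regular} otherwise. The generality that we require of the lines $\dd_i$ is the following.
\begin{enumerate}
\item[(G)] Each $\dd_I$ has finitely many singular points, and each of these determines the pair $\{J,I\setminus J\}$ uniquely.
\end{enumerate}
This holds away from finitely many hyperplanes in the space of positions of the $\dd_i$. Indeed if it fails then either $\dd_I=\dd_J$, or $m_I,m_J,m_{J'}$ have a common zero, where $J$ and $J'\neq J,I\setminus J$ are nonempty proper subsets of $I$. In both cases the linear parts of the two or three functions satisfy a linear relation, which the constant terms must then satisfy too. This is a nontrivial condition, because the indicator functions of the sets involved are linearly independent.

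By (G), a vertex where the types $J,K$ merge maps to the only point of $\dd_J\cap\dd_K$, a singular point of $\dd_{J\sqcup K}$. So a curve is determined by its labelled tree, and there are finitely many curves.

To keep track of powers of $q$ we use the $\Q(q^{1/2})$-algebra with basis $\hat e_\alpha$, $\alpha\in\N^2$, and product $\hat e_\alpha\hat e_\beta=q^{\bra\alpha,\beta\ket/2}\hat e_{\alpha+\beta}$. Its commutator is
\begin{equation}\label{bracket}
[\hat e_\alpha,\hat e_\beta]=\kappa\,[\bra\alpha,\beta\ket]_q\,\hat e_{\alpha+\beta}.
\end{equation}
Let $E_J$ be the product of the $\hat e_{v_j}$, $j\in J$, with slopes increasing from left to right (factors of equal slope commute). The \emph{initial sets} of an ordered partition $(I_1,\ldots,I_s)$ of $I$ into nonempty blocks are the unions $I_1\cup\cdots\cup I_r$ for $1\leq r<s$. The partition is \emph{admissible at $x$} if $m_J(x)>0$ for each initial set $J$. For a regular point $x\in\dd_I$ we define
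\begin{equation*}
T_I(x)=\kappa^{|I|-1}\sum_{\Upsilon}\mu_q(\Upsilon)\,\hat e_{v_I},\qquad
F_I(x)=\sum_{(I_1,\ldots,I_s)}(-1)^{s-1}E_{I_1}\cdots E_{I_s}.
\end{equation*}
The first sum is over the curves with ends $I$ whose outgoing edge contains $x$. The second is over the ordered partitions of $I$ which are admissible at $x$.

\begin{prop}\label{key} We have $T_I(x)=F_I(x)$ at every regular point $x\in\dd_I$.
\end{prop}
\begin{proof} We use induction on $|I|$. For $I=\{i\}$ both sides are $\hat e_{v_i}$. Let $|I|\geq2$ and move $x=x_0+tv_I$ along $\dd_I$. Both sides are constant between singular points, so it is enough to show that they vanish for $t\ll0$ and have the same jumps.

\emph{Vanishing.} Let $t\ll0$. Then $T_I(x)=0$, since the outgoing edges are rays in the direction $v_I$. Call $i\in I$ positive or negative according to the sign of $m_{\{i\}}(x)\neq0$. Both signs occur, as $m_I(x)=0$. By \eqref{flow} the slope of $v_i$ is at most that of $v_I$ if $i$ is positive, and at least that of $v_I$ if $i$ is negative. Hence $E_J=E_{J^+}E_{J^-}$ for all $J\subset I$, where $J^+,J^-$ are the positive and negative parts of $J$.

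In an admissible partition let $I_r$ be the first block with a negative element. If $I_r$ also has a positive element, split it into $(I_r^+,I_r^-)$. The new initial set has only positive elements, so the result is admissible. Otherwise $m_{I_r}(x)<0\leq m_{I_1}(x)$, so $r>1$, and we merge $I_r$ with $I_{r-1}$, which only removes an initial set. These operations are inverse to each other. They preserve $E_{I_1}\cdots E_{I_s}$ and change $s$ by one, so $F_I(x)=0$.

\emph{Jumps.} Let $z$ be a singular point and $I=J\sqcup K$ its decomposition. By (G), $z$ is a regular point of $\dd_J$ and of $\dd_K$, and we can choose the names so that $\bra v_J,v_K\ket>0$. When $x$ passes $z$, the sum $T_I$ gains the curves whose last vertex is at $z$. Such a curve is the same as a pair of curves, with ends $J$ and $K$, whose outgoing edges contain $z$. The new vertex has multiplicity $[\bra v_J,v_K\ket]_q$, so by \eqref{bracket} the jump of $T_I$ is $[T_J(z),T_K(z)]$.

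At the same moment, by \eqref{flow}, $m_J$ turns from positive to negative and $m_K$ from negative to positive. No other sign changes. So $F_I$ loses the terms having $J$ as an initial set, and gains those having $K$ as an initial set. A lost term is a partition of $J$ followed by a partition of $K$. Since $m_{J\sqcup K'}(z)=m_{K'}(z)$ for $K'\subset K$, the inequalities for its other initial sets say precisely that these two partitions are admissible at $z$. Hence the lost terms add up to $-F_J(z)F_K(z)$. In the same way the gained terms add up to $-F_K(z)F_J(z)$. The jump of $F_I$ is therefore $[F_J(z),F_K(z)]$, which equals the jump of $T_I$ by induction.
\end{proof}

\begin{cor}\label{closed} Suppose that each $v_i$ is horizontal or vertical, and that $v_1+\cdots+v_n=(a,b)$ is primitive. For all lines satisfying \textup{(G)} we have
\begin{equation*}
\kappa^{n-1}\Ntrop(v_1,\ldots,v_n)=\sum_{(I_1,\ldots,I_s)}W(v_{I_1},\ldots,v_{I_s}),
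\end{equation*}
summing over all ordered partitions of $I=\{1,\ldots,n\}$ into nonempty blocks.
\end{cor}
\begin{proof} Take $x=x_0+tv_I$ with $t\gg0$ in Proposition \ref{key}. Then every outgoing edge contains $x$. By primitivity $\bra v_I,v_J\ket\neq0$ for $\emptyset\neq J\subsetneq I$, so by \eqref{flow} admissibility is the condition in \eqref{W}. Finally if $v_{I_r}=(a_r,b_r)$ then $E_{I_r}=q^{a_rb_r/2}\hat e_{(a_r,b_r)}$, and so $E_{I_1}\cdots E_{I_s}=q^{\sum_{r\leq r'}a_rb_{r'}-ab/2}\,\hat e_{(a,b)}$.
\end{proof}

\section{Stable representations}\label{flags}

For $n\geq0$, and for a dimension vector $e$, we set
\begin{equation*}
c_n=\prod_{j=1}^n\frac{q^{1/2}}{q^j-1}=\frac{q^{n^2/2}}{\#\GL_n(\F_q)},\qquad c(e)=\prod_i c_{e_i}.
\end{equation*}

\begin{prop}[Reineke]\label{reineke} For primitive $(a,b)$ we have
\begin{equation*}
\widehat{N}'[(\bP_1,\bP_2)]=\kappa\sum_{d^1+\cdots+d^s=d}W(\bar d^1,\ldots,\bar d^s)\,c(d^1)\cdots c(d^s),
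\end{equation*}
summing over all sequences of nonzero dimension vectors with sum $d$.
\end{prop}
\begin{proof} Both sides are rational functions of $q^{1/2}$, so we may take $q$ to be a prime power and work over $\F_q$. By \eqref{weil} the left hand side is $\kappa\,q^{-ab/2}c(d)$ times the number of stable $f$. We claim that for each $f$
\begin{equation}\label{sieve}
\sum_{\mathcal C}(-1)^{|\mathcal C|}=\begin{cases}1&\text{if $f$ is stable,}\\0&\text{otherwise,}\end{cases}
\end{equation}
where $\mathcal C$ runs through the chains of destabilizing subrepresentations, including the empty chain. The stable case is clear. Otherwise fix a subrepresentation $U_*$ which maximizes $\delta$. Given $\mathcal C$, let $U$ be the largest member of $\mathcal C\cup\{0\}$ which does not contain $U_*$. Then $U+U_*$ is comparable with every member of $\mathcal C$. It is also destabilizing, since either $U=0$ or
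\begin{equation*}
\delta(U+U_*)=\delta(U)+\delta(U_*)-\delta(U\cap U_*)\geq\delta(U)>0.
\end{equation*}
Add $U+U_*$ to $\mathcal C$ if it is absent, and remove it if it is present. This does not change $U$, so it is a sign-reversing involution, and \eqref{sieve} follows.

Now sum \eqref{sieve} over $f$, choosing the chain first. Write it as a flag of graded subspaces $A\oplus B=U_0\supsetneq U_1\supsetneq\cdots\supsetneq U_s=0$, so that $|\mathcal C|=s-1$. Let $d^r$ be the dimension vector of $U_{r-1}/U_r$, and $\bar d^r=(a_r,b_r)$. Then $\delta(U_r)=\bra\bar d,\bar d^1+\cdots+\bar d^r\ket$, so the condition on the flag is the one in \eqref{W}. The number of flags with given $d^1,\ldots,d^s$ is a product of $q$-multinomial coefficients, namely $c(d^1)\cdots c(d^s)/c(d)$. The maps $f$ preserving a given flag are block triangular, and there are $q^{\sum_{r\leq r'}a_rb_{r'}}$ of them. Multiplying by $\kappa\,q^{-ab/2}c(d)$ gives the formula.
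\end{proof}

\section{The comparison theorem}\label{main}

A \emph{refinement} $k\vdash e$ of a dimension vector is a collection of integers $k_{i,w}\geq0$, for vertices $i$ and weights $w\geq1$, with $\sum_w wk_{i,w}=e_i$. We write
\begin{equation*}
|k|=\sum_{i,w}k_{i,w},\qquad k!=\prod_{i,w}k_{i,w}!,\qquad \rho^k=\prod_{i,w}\rho_w^{k_{i,w}},\quad\text{where }\ \rho_w=\frac{(-1)^{w-1}}{\kappa\,w[w]_q}.
\end{equation*}

\begin{lem}[Euler]\label{euler} We have $c(e)=\sum_{k\vdash e}\rho^k/k!$.
\end{lem}
\begin{proof} Since $(q^n-1)c_n=q^{1/2}c_{n-1}$, the series $C(z)=\sum_n c_nz^n$ satisfies $C(qz)=(1+q^{1/2}z)C(z)$. Taking logarithms gives $C(z)=\exp(\sum_w\rho_wz^w)$. Take the coefficient of $z^{e_i}$ and multiply over $i$.
\end{proof}

\begin{thm}[Filippini-Stoppa]\label{comparison} If $(|\bP_1|,|\bP_2|)$ is primitive then $\widehat{N}[(\bP_1,\bP_2)]=\widehat{N}'[(\bP_1,\bP_2)]$.
\end{thm}
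\begin{proof} For $k\vdash d$ let $\bv(k)$ be the list which contains, for each $(i,w)$, $k_{i,w}$ copies of $(w,0)$ if $i$ is a source and $k_{i,w}$ copies of $(0,w)$ if $i$ is a sink. A weight vector $\bw$ with distributions as in Definition \ref{refinedGW} gives a refinement of $d$, in which $k_{i,w}$ is the number of entries equal to $w$ received by the part $d_i$. Each $k\vdash d$ arises from a unique $\bw$, in $|\Aut(\bw_1)||\Aut(\bw_2)|/k!$ ways. By Corollary \ref{closed} we get
\begin{equation*}
\widehat{N}[(\bP_1,\bP_2)]=\sum_{k\vdash d}\frac{\rho^k}{k!}\,\kappa^{|k|}\Ntrop(\bv(k))=\kappa\sum_{k\vdash d}\frac{\rho^k}{k!}\sum_{(I_1,\ldots,I_s)}W(v_{I_1},\ldots,v_{I_s}).
\end{equation*}
An ordered partition of the list $\bv(k)$ induces a decomposition $k=k^1+\cdots+k^s$ into nonzero summands, and each decomposition arises $k!/(k^1!\cdots k^s!)$ times. If $k^r\vdash d^r$ then $v_{I_r}=\bar d^r$. Therefore
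\begin{equation*}
\widehat{N}[(\bP_1,\bP_2)]=\kappa\sum_{d^1+\cdots+d^s=d}W(\bar d^1,\ldots,\bar d^s)\prod_{r=1}^s\ \sum_{k^r\vdash d^r}\frac{\rho^{k^r}}{k^r!}.
\end{equation*}
By Lemma \ref{euler} and Proposition \ref{reineke} this is $\widehat{N}'[(\bP_1,\bP_2)]$.
\end{proof}

\begin{exa} For $(\bP_1,\bP_2)=(1+1,1+1+1)$ there is only one refinement, with two vectors $(1,0)$ and three vectors $(0,1)$. We sort the nonzero terms in Corollary \ref{closed} according to whether $(2,3)-v_{I_s}$ lies on the vertical axis, equals $(1,2)$, or equals $(1,3)$. This gives
\begin{equation*}
q^3\kappa^4\,\Ntrop=(q^2-1)^3-6q^2(q-1)^2+2(2q+1)(q-1)^2=(q-1)^4(q^2+4q+1).
\end{equation*}
So both deformations equal $q+4+q^{-1}$, as found in \cite{FS} section 5 by listing the curves.
\end{exa}

\begin{rmk} One may replace $(1,0),(0,1)$ by $\alpha_1,\alpha_2\in\Gamma^+$ with $\bra\alpha_1,\alpha_2\ket=m>0$, and use $m$ arrows from each source to each sink. Then $D=1+mab-\sum_i d_i^2$, and the same proof applies with $q^m$ in place of $q$ in \eqref{W}, taking coordinates in the basis $\alpha_1,\alpha_2$.
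\end{rmk}

\appendix
\section{Nonprimitive degrees and wall-crossing}

We return to arbitrary $v_1,\ldots,v_n\in\Gamma^+$ and put $I=\{1,\ldots,n\}$. For nonempty $J\subset I$ let $S_J=\sum(-1)^{s-1}E_{K_1}\cdots E_{K_s}$, summing over the ordered partitions of $J$ whose initial sets $K$ all satisfy $\bra v_J,v_K\ket>0$. This is a multiple of $\hat e_{v_J}$, and its definition does not involve the lines. The two proofs below use classical devices, the cyclic rotation of Spitzer \cite{Spi} and the projection recursion of Baxter \cite{Bax}. Related computations appear in \cite{Moz} section 2.

\begin{lem}\label{invariance} For all lines satisfying \textup{(G)} we have
\begin{equation}\label{logS}
\kappa^{n-1}\Ntrop(v_1,\ldots,v_n)\,\hat e_{v_I}=\sum_{(J_1,\ldots,J_p)}\frac{(-1)^{p-1}}{p}S_{J_1}\cdots S_{J_p},
\end{equation}
summing over the ordered partitions of $I$ with every $v_{J_r}$ parallel to $v_I$. In particular $\Ntrop(v_1,\ldots,v_n)$ does not depend on the lines.
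\end{lem}
\begin{proof} Take $x=x_0+tv_I$ with $t\gg0$, so that the left hand side is $T_I(x)=F_I(x)$. Cut each admissible partition at those initial sets $K$ for which $v_K$ is parallel to $v_I$. By \eqref{flow} we get $F_I(x)=\sum(-1)^{p-1}S_{J_1}\cdots S_{J_p}$, summing over those partitions in \eqref{logS} which are admissible at $x$. The factors $S_{J_r}$ commute. For any partition in \eqref{logS} the numbers $m_{J_1}(x)+\cdots+m_{J_r}(x)$, $1\leq r\leq p$, are distinct since $x$ is regular, and the last is zero. So exactly one of its $p$ cyclic rotations is admissible, the one which starts just after the minimum.
\end{proof}

Now allow formal series in the $\hat e_\alpha$, and let $\sigma_\alpha$, $\alpha\in\Gamma^+$, be central variables. Let $g$ be the product of the series $\exp(\sigma_\alpha\hat e_\alpha/\kappa)$ in order of increasing slope. Working degree by degree, we can write $g$ uniquely as a product $\prod_{\dd}g_{\dd}$ over rays $\dd$ from the origin in order of decreasing slope, where $g_{\dd}-1$ involves only the $\hat e_\alpha$ with $\alpha\in\dd\cap\Gamma^+$.

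\begin{prop}\label{vertex} The factors are given by
\begin{equation*}
\log g_{\dd}=\sum_{n\geq1}\frac{1}{n!}\sum_{v_1+\cdots+v_n\in\dd}\Ntrop(v_1,\ldots,v_n)\,\sigma_{v_1}\cdots\sigma_{v_n}\frac{\hat e_{v_1+\cdots+v_n}}{\kappa}.
\end{equation*}
\end{prop}
\begin{proof} Write $g=1+u=g_+g_{\dd}g_-$, where $g_+,g_-$ collect the rays above and below $\dd$, and let $h=g_+^{-1}$. Let $\pi_+,\pi_0$ be the projections to the degrees $\alpha\in\Gamma^+$ above $\dd$ and on $\dd$ respectively. Applying them to $h+hu=g_{\dd}g_-$ gives $h=1-\pi_+(hu)$ and $g_{\dd}-1=\pi_0(hu)$. By iteration
\begin{equation*}
g_{\dd}-1=\sum(-1)^{s-1}u_{\gamma_1}\cdots u_{\gamma_s},
\end{equation*}
where $u_\gamma$ is the part of $u$ of degree $\gamma$, and we sum over sequences whose total lies on $\dd$ and whose other partial sums lie above $\dd$. On the other hand
\begin{equation*}
u=\sum_{n\geq1}\frac{1}{n!\,\kappa^n}\sum_{v_1,\ldots,v_n}\sigma_{v_1}\cdots\sigma_{v_n}E_{\{1,\ldots,n\}}.
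\end{equation*}
By the product rule for exponential generating functions, $g_{\dd}-1$ is the same series with $S$ in place of $E$, restricted to $v_1+\cdots+v_n\in\dd$. By the same rule, taking the logarithm replaces $S_{\{1,\ldots,n\}}$ by the right hand side of \eqref{logS}.
\end{proof}

In the notation of \cite{FS}, substitute $\sigma_\alpha=\sum a_{ijw}t_i^j$, summing over all $i,j,w$ with $w\alpha_i=\alpha$. Then $\Ad g_{\dd}$ is the total operator on the outgoing ray $\dd$ of the saturated diagram, and Proposition \ref{vertex} becomes the formula of \cite{FS} Corollary 4.9.

\end{document}
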